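\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\rP}{{\rm P}}
\newcommand{\rE}{{\rm E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The law of the last individual]{An explicit Williams' decomposition: the law of the last individual in a spatially dependent superprocess}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the joint law of the extinction time and of the lineage of the last individual, for a superprocess with an arbitrary motion and a measurable branching mechanism whose quadratic coefficient is bounded below. This law is equivalent to the product of Lebesgue measure and the law of the motion. Its density is explicit and has a moment of order larger than one. For quadratic mechanisms we find the optimal H\"older exponent of the distribution function of the extinction time, and the optimal continuity condition under which no height is exceptional. We then prove that the process seen from a remote extinction time converges also in the critical case, with no rate of mixing. For Markov chains and diffusions with a ground state bounded above and below, positive recurrence is necessary and sufficient for a non-zero limit.
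\end{abstract}

\maketitle

\section{Introduction}

A Williams' decomposition describes a branching population along the ancestral lineage of its last individual, called the spine. It originates in the work of Williams \cite{Wi} on Brownian paths. For homogeneous branching mechanisms it is due to Serlet \cite{Se} and to Abraham and Delmas \cite{AD}, and the spine then moves like any other individual. When branching depends on the position, surviving the longest biases the motion.

Delmas and H\'enard \cite{DH} found this bias for mechanisms $\beta(x)\lambda+\alpha(x)\lambda^2$. They reduce to the homogeneous case by two transformations, which require $1/\alpha$ and a modified linear coefficient to lie in the domains of suitable generators. Ren, Song and Zhang \cite{RSZ} treated general mechanisms. They assume that the tail $v_t(x)$ of the extinction time is differentiable in $t$, with a derivative bounded in $x$ and locally in $t$. Their spine is defined before the extinction time by a martingale built from this derivative. The uniform integrability of the martingale is left open, so that the spine might be singular with respect to the motion.

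For quadratic mechanisms, Delmas and H\'enard also let the extinction time go to infinity. They obtain the Q-process at the root in the critical and subcritical cases, and a limit at the top in the subcritical case only. Related limits for subcritical processes conditioned on survival are given by Liu, Ren, Song and Sun \cite{LRSS}, under a uniform ergodicity assumption.

Our aim is to identify the law of the spine, extinction time included, by a formula in which no derivative of $v$ appears, and to determine how regular this law is.

\medskip

Let $X$ be a superprocess with spatial motion $(Y,\rP_x)$ and branching mechanism
\begin{equation}\label{eq:psi}
\psi(x,\lambda)=\beta(x)\lambda+\alpha(x)\lambda^2+\int_{(0,\infty)}(\e^{-\lambda z}-1+\lambda z)\,\Pi(x,dz).
\end{equation}
The coefficients are bounded and measurable, and $\inf\alpha>0$ (see Section \ref{sec:not}). Let $\bP_\nu$ be the law of $X$ started at $\nu$, let $\N_x$ be its canonical measure and $H$ its extinction time, and set $v_t(x)=\N_x[H>t]$. The following statement combines Theorems \ref{th:W} and \ref{th:RH}.

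\begin{theo*}[Williams' decomposition with an explicit spine]
For every $x$:
\begin{itemize}
\item[(i)] For almost every $h>0$, the limit
\[
D_h=\alpha(Y_h)\,\lim_{t\uparrow h}\ v_{h-t}(Y_t)^2\,\e^{-\int_0^t\partial_\lambda\psi(Y_s,v_{h-s}(Y_s))\,ds}
\]
exists $\rP_x$-a.s.\ and in $L^1(\rP_x)$.
\item[(ii)] Under $\N_x$, on $\{H<\infty\}$, the extinction time and the spine have the joint law $D_h(Y)\,dh\,\rP_x(dY)$. Given them, $X_t=\sum_{s_j<t}X^j_{t-s_j}$, where $\sum_j\delta_{(s_j,X^j)}$ is a Poisson point measure with intensity
\[
\ind_{[0,h)}(s)\,ds\ \ind_{\{H(X)<h-s\}}\Big(2\alpha(Y_s)\N_{Y_s}[dX]+\int z\,\Pi(Y_s,dz)\,\bP_{z\delta_{Y_s}}(dX)\Big).
\]
\item[(iii)] The density $D$ is positive $dh\otimes\rP_x$-a.e. For each $T>0$ there are $p>1$ and $C$, independent of $x$ and of the motion, such that $\int_T^{2T}\rE_x[D_h^p]\,dh\le C$.
\end{itemize}
\end{theo*}

Thus the finite values of $H$ always have a density, namely $g_h(x)=\rE_x[D_h]$. Moreover, the last lineage and the motion run for an independent exponential time have the same null sets. The lower bound on $\alpha$ cannot be dropped, see Remark \ref{rem:atom}.

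One would like to replace ``almost every $h$'' by ``every $h$''. This is impossible, and the next result says by how much it fails. Call a height $h$ \emph{regular} if $\N_x[h<H\le h+\eps]=O(\eps)$. The convergence in (i) holds exactly at these heights.

\begin{theo*}[Exceptional heights]
Assume $\Pi=0$ and $0<\alpha_0\le\alpha\le\alpha_1$.
\begin{itemize}
\item[(i)] The function $h\mapsto v_h(x)$ is locally H\"older continuous with exponent
\[
\delta=\frac{2\sqrt{\alpha_0\alpha_1}}{\alpha_0+\alpha_1}\cdot
\]
For all $\alpha_0<\alpha_1$ there is an example with $v_1(x)-v_{1+\eps}(x)\ge c\,\eps^\delta$.
\item[(ii)] If $\rE_y[(\alpha(Y_s)-\alpha(y))^2]\le\omega(s)^2$ for all $y$ and $s\le 1$, where $\omega$ is non-decreasing and $\int_0^1\omega(s)^2\,ds/s<\infty$, then every height is regular and $h\mapsto D_h$ is continuous in $L^1(\rP_x)$. This fails for every concave modulus $\omega$ for which the integral diverges.
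\end{itemize}
\end{theo*}

See Theorems \ref{th:Holder} and \ref{th:Dini} and Proposition \ref{prop:sharp}. In particular, the differentiability hypothesis of \cite{RSZ} can fail for a uniformly positive quadratic mechanism.

The estimates above do not depend on the motion, so they can be used on long time scales. As in \cite{DH}, let $\Pi=0$, assume that the mean semigroup has an eigenfunction $\phi_0$, bounded above and below, with decay rate $\lambda_0\ge0$, and let $\rP^{\phi_0}$ be the associated transform of the motion.

\begin{theo*}[The process seen from both ends]
Assume that, from each starting point, the law of $Y_t$ under $\rP^{\phi_0}$ converges in total variation to an invariant probability $\pi$.
\begin{itemize}
\item[(i)] Under $\N_x[\,\cdot\,|H>h]$, the processes $(X_s,\,s\le t)$ and $(X_{H+s},\,-t\le s\le0)$ converge jointly in total variation, as $h\to\infty$, to independent limits. The spine of the second limit is equivalent to the stationary motion on the whole of $(-\infty,0]$.
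\item[(ii)] If $\rP^{\phi_0}_x(Y_r\in\cdot)\le C\pi$ for some $r$, the same holds given $H=h$. If moreover $\lambda_0=0$, then $h^2g_h(x)\to\phi_0(x)/\pi(\alpha\phi_0)$.
\end{itemize}
\end{theo*}

See Theorem \ref{th:ends}. The limit at the top for $\lambda_0=0$ is not covered by \cite{DH}, even with two types. The estimate on $g_h$ is a local form of Kolmogorov's estimate, for which see \cite{RSZ0}. For irreducible chains and elliptic diffusions, positive recurrence of $\rP^{\phi_0}$ implies all the ergodic assumptions above, and it is also necessary (Corollary \ref{cor:iff}).

\begin{rem}
The form of the immigration is that of \cite{DH,RSZ}. For quadratic mechanisms, the martingale $Z$ of Lemma \ref{lem:sub} is known: it is the optimal rate in a liquidation problem \cite{Sc,AJK}, and a close relative gives the capacitary measure of the Brownian snake \cite{LG}. The last step in the proof of Theorem \ref{th:RH} is Gehring's lemma \cite{Ge} in its martingale form \cite{DM}. The square Dini condition has a counterpart for elliptic measures \cite{FJK}.
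\end{rem}

\begin{rem}
We decompose the superprocess and its historical process. We do not construct a snake, so the left and right order of the subtrees, which \cite{DH} also describes, is not considered. We do not know the best exponent $p$ in the first theorem, nor whether the domination assumption in the third is needed for general motions.
\end{rem}

\textbf{Outline.} Section \ref{sec:not} sets the framework. Section \ref{sec:dens} constructs $D_h$ from a concavity property of the Laplace exponent. Section \ref{sec:W} proves the decomposition and the estimates on its density. Section \ref{sec:exc} deals with exceptional heights, Section \ref{sec:app} with remote extinction, and Section \ref{sec:ex} with chains and diffusions.

\section{Notations and definitions}\label{sec:not}

Let $Y$ be a conservative Borel right Markov process with c\`adl\`ag paths in a Polish space $E$. We write $P_t(x,dy)$ for its transition kernel, $(\F_t)$ for its usual filtration and $\vartheta_t$ for the shift. In \eqref{eq:psi}, $\alpha$ and $\beta$ are Borel functions and $\Pi$ is a kernel. The following assumption is in force throughout.

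\medskip\noindent
$(A1)$ \textbf{There is $K\ge1$ such that $1/K\le\alpha\le K$, $|\beta|\le K$ and $\int(z\wedge z^2)\,\Pi(x,dz)\le K$ for all $x$.}
\medskip

Primes denote derivatives in $\lambda$, and we abbreviate $\psi_s(\lambda)=\psi(Y_s,\lambda)$. In Sections \ref{sec:not} to \ref{sec:W}, heights are bounded by a fixed number. Unless stated otherwise, the constants $c,C>0$ depend only on this number and on $K$, and $a\asymp b$ means $ca\le b\le Ca$.

We recall the facts we need from \cite[Chapters 5 and 8]{Li}. The process $X$ is right continuous and is absorbed at $0$ at time $H$. The $\sigma$-finite measures $\N_x$ live on paths with the same properties, indexed by $(0,\infty)$, and
\[
\N_x[X_t(f)]=\rE_x\big[\e^{-\int_0^t\beta(Y_s)ds}f(Y_t)\big].
\]
For $0<t_1<\dots<t_n$ and bounded Borel functions $f_i\ge0$, set
\begin{equation}\label{eq:F}
F=\sum_iX_{t_i}(f_i),\qquad F_s=\sum_{t_i>s}X_{t_i-s}(f_i),\qquad U(s,x)=\N_x[1-\e^{-F_s}].
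\end{equation}
Then $U$ is bounded, and $\e^{-F_s}$ has mean $\e^{-zU(s,x)}$ under $\bP_{z\delta_x}$. The log-Laplace equation says that
\begin{equation}\label{eq:LL}
U(s,Y_s)+\sum_{t_i\le s}f_i(Y_{t_i})-\int_0^s\psi_r(U(r,Y_r))\,dr\quad\text{is a $\rP_x$-martingale.}
\end{equation}
We set $u^\lambda_t(x)=\N_x[1-\e^{-\lambda X_t(1)}]$ and $u^\lambda_0=\lambda$. As $\lambda\uparrow\infty$, $u_t^\lambda$ increases to $u^\infty_t=v_t$. We also have $v_{t+s}(x)=\N_x[1-\e^{-X_t(v_s)}]$.

We say that a process $\xi$ \emph{has drift} $b$ if $\xi_t-\int_0^tb_s\,ds$ is a martingale, and that it has drift \emph{at least} $b$ if this is a submartingale. Our processes are bounded on compact subsets of their time interval, and we take c\`adl\`ag modifications. By \eqref{eq:LL} and bounded convergence, for a given height $h$ and $0<\lambda\le\infty$,
\[
\theta^\lambda_t=u^\lambda_{h-t}(Y_t)\quad\text{has drift}\quad\psi_t(\theta^\lambda_t)\quad\text{on }[0,h).
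\]
For finite $\lambda$ this holds on $[0,h]$.

We use two consequences of It\^o's formula. First, if $\xi$ has drift $b$ and $\Phi$ is smooth and convex, then $\Phi(\xi)$ has drift at least $\nabla\Phi(\xi)\cdot b$. Second, if $\xi$ has drift $k\xi-f$, then
\begin{equation}\label{eq:FK}
\xi_0=\rE_x\Big[\xi_t\,\e^{-\int_0^tk_sds}+\int_0^tf_s\,\e^{-\int_0^sk_rdr}\,ds\Big].
\end{equation}
We apply \eqref{eq:FK} to differences of two solutions, with $k$ a divided difference of $\psi_s$. By convexity, such a $k$ lies between the values of $\psi'_s$ at the two points. This gives in particular the comparison principle: the solution increases with its terminal value and decreases with $\psi$.

\begin{lem}\label{lem:psi}
Fix $x$ and write $\psi=\psi(x,\cdot)$.
\begin{itemize}
\item[(i)] $\lambda\psi'-\psi\ge\alpha\lambda^2$ and $2\psi/\lambda-\psi'\ge\beta$.
\item[(ii)] The function $b(y)=y^2\psi(1/y)$ is concave on $(0,\infty)$.
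\item[(iii)] $-K\lambda+\lambda^2/K\le\psi\le2K(\lambda+\lambda^2)$, and $\psi/\lambda^2\to\alpha$ as $\lambda\to\infty$. For $\lambda\ge c$, we have $|\psi'|\le C\lambda$ and $0\le\psi''\le C$.
\end{itemize}
\end{lem}

\begin{proof}
At $\lambda=1/y$ we have $b''(y)=2\psi-2\lambda\psi'+\lambda^2\psi''$. By linearity it is enough to check (i) and (ii) for $\lambda$, for $\lambda^2$, and for $k(u)=\e^{-u}-1+u$. The first two cases are immediate. For the third,
\begin{gather*}
uk'-k\ge0,\qquad 2k-uk'=(u+2)\e^{-u}+u-2\ge0,\\
2k-2uk'+u^2k''=(2+2u+u^2)\e^{-u}-2\le0.
\end{gather*}
Item (iii) follows from $(A1)$, from $0\le k(u)\le u\wedge u^2$, and from dominated convergence.
\end{proof}

Comparison with homogeneous quadratic mechanisms now gives
\begin{equation}\label{eq:bounds}
u^\lambda_t(x)\asymp\frac1{t+1/\lambda}\quad(1\le\lambda\le\infty),\qquad\text{in particular}\quad v_t(x)\asymp\frac1t\cdot
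\end{equation}
It also shows that, for any finite $\lambda>0$, the function $u^\lambda$ is bounded above and below on bounded time intervals and tends to $\lambda$ uniformly as $t\to0$. If $\Pi=0$, $\alpha_0\le\alpha\le\alpha_1$ and $\beta_0\le\beta\le\beta_1$, then for all $t>0$
\begin{equation}\label{eq:bounds2}
\frac{\beta_1}{\alpha_1(\e^{\beta_1t}-1)}\le v_t\le\frac{\beta_0}{\alpha_0(\e^{\beta_0t}-1)},
\end{equation}
where $\beta/(\e^{\beta t}-1)$ is read as $1/t$ if $\beta=0$.

\section{A density for the spine}\label{sec:dens}

For $h>0$ and $0<\lambda\le\infty$, set
\[
S^{h,\lambda}_t=(\theta_t^\lambda)^2\,\e^{-\int_0^t\psi_s'(\theta_s^\lambda)ds},\qquad L^h_t=\e^{-\int_0^t\psi_s'(v_{h-s}(Y_s))ds},\qquad S^h_t=S^{h,\infty}_t=v_{h-t}(Y_t)^2L^h_t .
\]
The time $t$ ranges over $[0,h]$ if $\lambda$ is finite, and over $[0,h)$ otherwise.

\begin{lem}\label{lem:sub}
Let $0<\lambda\le\infty$ and $0<\mu<\infty$. The following processes are submartingales:
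\[
\big(\e^{Kt}S_t^{h,\lambda}\big)^{1/2}\qquad\text{and}\qquad R_t=S^{h,\lambda}_t\Big(\frac1{\theta^\mu_t}-\frac1{\theta^\lambda_t}\Big).
\]
\end{lem}

\begin{proof}
The process $Z_t=\theta^\lambda_t\exp(-\int_0^t\psi_s(\theta^\lambda_s)/\theta^\lambda_s\,ds)$ has zero drift. The first process equals $Z_t$ times
\[
\exp\Big(\frac12\int_0^t\big(K+2\psi_s(\theta_s^\lambda)/\theta_s^\lambda-\psi_s'(\theta_s^\lambda)\big)ds\Big),
\]
and this factor is non-decreasing by Lemma \ref{lem:psi}(i).

Next, $R_t=\e^{-\int_0^t\psi'_s(\theta^\lambda_s)ds}\,\Phi(\theta^\lambda_t,\theta^\mu_t)$, where $\Phi(p,q)=p^2/q-p$ is convex. So $R$ has drift at least the exponential factor times
\[
\Big(\frac{2p}q-1\Big)\psi_t(p)-\frac{p^2}{q^2}\psi_t(q)-\psi_t'(p)\Big(\frac{p^2}q-p\Big),
\]
evaluated at $(p,q)=(\theta^\lambda_t,\theta^\mu_t)$. With $y=1/p$ and $y'=1/q$, this expression equals $p^2\big(b(y)+b'(y)(y'-y)-b(y')\big)$. It is non-negative by Lemma \ref{lem:psi}(ii).
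\end{proof}

Since $\e^{Kt}S^h_t$ is a submartingale, we may define
\[
G_h(x)=\lim_{t\uparrow h}\rE_x[S^h_t]\in(0,\infty],\qquad G^\lambda_h(x)=\rE_x[S_h^{h,\lambda}]\quad(\lambda<\infty).
\]
We say that $h$ is \emph{regular} for $x$ if $G_h(x)<\infty$. Item (iii) below shows that this agrees with the introduction. For all $h>0$ we set
\[
S^h=\liminf_{n\to\infty}S^h_{h-1/n},\qquad D_h=\alpha(Y_h)\,S^h,\qquad g_h(x)=\rE_x[D_h].
\]
These are jointly measurable. For $t<h$, the definitions give the first identity below, and the Markov property with monotone convergence gives the second:
\begin{equation}\label{eq:Markov}
D_h=L^h_t\;D_{h-t}\circ\vartheta_t,\qquad G_h(x)=\rE_x\big[L^h_t\,G_{h-t}(Y_t)\big].
\end{equation}

\begin{prop}\label{prop:conv}
Fix $x\in E$ and $h>0$.
\begin{itemize}
\item[(i)] $G^\lambda_h(x)$ increases to $G_h(x)$ as $\lambda\uparrow\infty$.
\item[(ii)] If $h$ is regular, then $S^h_t\to S^h$ a.s.\ and in $L^1(\rP_x)$ as $t\uparrow h$, and $S^{h,\lambda}_h\to S^h$ in $L^1(\rP_x)$ as $\lambda\to\infty$.
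\item[(iii)] As $\eps\downarrow0$, all limit points of $(v_h(x)-v_{h+\eps}(x))/\eps$ lie between $cG_h(x)$ and $CG_h(x)$.
\end{itemize}
\end{prop}

\begin{proof}
We drop $x$ and $h$ from the notation for $G$. Let $w(y)=1/u_h^{1/y}(x)$ for $y\ge0$. This function is positive, continuous and non-decreasing. For $y,y'>0$, the inequality $R_0\le\rE_x[R_h]$ with $\lambda=1/y$ and $\mu=1/y'$ reads
\[
w(y')-w(y)\le w(y)^2\,G^{1/y}\,(y'-y).
\]
Hence $w$ is concave, and $w(y)^2G^{1/y}$ is a supergradient at $y$. Supergradients are non-increasing in $y$, so $G^\lambda$ increases with $\lambda$ to some $\bar G\le\infty$, and $w'(0+)=w(0)^2\bar G$.

Now take $\lambda=\infty$ and $\mu=1/y'$. We have $R_0\le\rE_x[R_t]\le\rE_x[S^h_t/\theta_t^\mu]$, and $\theta^\mu_t\to\mu$ uniformly as $t\uparrow h$. So $w(y')-w(0)\le w(0)^2Gy'$, and thus $\bar G\le G$. Conversely, Lemma \ref{lem:sub} gives $\rE_x[S^{h,\lambda}_t]\le\e^{K(h-t)}\bar G$. Letting $\lambda\to\infty$ by bounded convergence, and then $t\uparrow h$, we get $G\le\bar G$. This proves (i).

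Assume $G<\infty$, and let $A_t$, $A$ and $A^\lambda$ be the square roots of $S^h_t$, $S^h$ and $S_h^{h,\lambda}$. The non-negative submartingale $\e^{Kt/2}A_t$ is bounded in $L^2$. So $A_t\to A$ a.s.\ and in $L^2$, and $\rE_x[A^2]=G$. For $t<h$, Lemma \ref{lem:sub} gives
\[
\rE_x[A^\lambda A_t]\ge\e^{-K(h-t)/2}\,\rE_x\big[(S^{h,\lambda}_t)^{1/2}A_t\big]\xrightarrow[\lambda\to\infty]{}\e^{-K(h-t)/2}\,\rE_x[A_t^2].
\]
Since $\|A^\lambda\|_2^2\le G$, it follows that
\[
\liminf_{\lambda\to\infty}\rE_x[A^\lambda A]\ge\e^{-K(h-t)/2}\,\rE_x[A_t^2]-\sqrt G\,\|A-A_t\|_2 .
\]
The right side tends to $G$ as $t\uparrow h$. Hence $\|A^\lambda-A\|_2\to0$, which proves (ii).

Finally, $w'(0+)=w(0)^2G$ means that $\lambda(v_h-u_h^\lambda)\to G$. By \eqref{eq:bounds} we have $u_h^{c/\eps}\le v_{h+\eps}\le u_h^{C/\eps}$, and (iii) follows.
\end{proof}

For regular $h$ we have $0<g_h(x)<\infty$, and we define the law of the spine by
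\[
\rP_x^{(h)}=\frac{D_h}{g_h(x)}\,\rP_x\quad\text{on }\F_h .
\]
By \eqref{eq:Markov}, its density on $\F_t$ is $L^h_t\,g_{h-t}(Y_t)/g_h(x)$ for $t<h$. This is the martingale of \cite{DH,RSZ}, with $g$ in place of $-\partial_hv$.

\section{A Williams' decomposition}\label{sec:W}

\subsection{The decomposition}

Set $\nu_y=2\alpha(y)\N_y+\int z\,\Pi(y,dz)\,\bP_{z\delta_y}$. Let $h$ be regular for $x$ and let $Y$ have law $\rP_x^{(h)}$. Given $Y$, let $\sum_j\delta_{(s_j,X^j)}$ be a Poisson point measure with intensity
\[
\ind_{[0,h)}(s)\,ds\ \ind_{\{H(X)<h-s\}}\,\nu_{Y_s}(dX).
\]
We call the $X^j$ immigrants, and we denote by $\N_x^{(h)}$ the law of $X^{(h)}_t=\sum_{s_j<t}X^j_{t-s_j}$, $t>0$.

\begin{theo}\label{th:W}
For every $x$, almost every $h>0$ is regular, and
\[
\N_x[X\in\cdot\,,\ H\in dh]=g_h(x)\,\N_x^{(h)}[\,\cdot\,]\,dh\qquad\text{on }(0,\infty).
\]
In particular, $v_h(x)-v_{h'}(x)=\int_h^{h'}g_r(x)\,dr$ for $0<h<h'$.
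\end{theo}

\begin{proof}
Let $F$ be as in \eqref{eq:F}, and let $[h_1,h_2]\subset(0,\infty)$ contain no $t_i$. The terms with $t_i>h_2$ vanish on $\{H\le h_2\}$, and also under $\N^{(h)}_x$ for $h\le h_2$. We may therefore assume that $t_i<h_1$ for all $i$. The case $F=0$ is allowed.

\emph{Step 1: the derivative in $h$ at finite $\lambda$.} Fix $\lambda\ge1$. For $h\in[h_1,h_2]$, set
\[
U^h(s,y)=\N_y\big[1-\e^{-F_s-\lambda X_{h-s}(1)}\big]\quad(s<h),\qquad U^h(s,y)=\lambda\quad(s\ge h).
\]
These functions are bounded above and below by positive constants, which may depend on $\lambda$ and $F$. Let $h<h'$ and $\xi_s=(U^h-U^{h'})(s,Y_s)$. The terms $f_i(Y_{t_i})$ of \eqref{eq:LL} cancel in this difference. So on $[0,h']$ the process $\xi$ has drift $k_s\xi_s-\psi_s(\lambda)\ind_{\{s\ge h\}}$, where $k_s$ is the divided difference of $\psi_s$ between $U^h(s,Y_s)$ and $U^{h'}(s,Y_s)$. As $\xi_{h'}=0$, \eqref{eq:FK} gives
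\[
U^h(0,x)-U^{h'}(0,x)=\rE_x\int_h^{h'}\psi_r(\lambda)\,\e^{-\int_0^rk_sds}\,dr .
\]
The same formula from any starting point $(s,y)$ shows that $\|U^h-U^{h'}\|_\infty=O(h'-h)$. Hence $k_s=\psi_s'(U^r(s,Y_s))+O(h'-h)$, uniformly for $r\in[h,h']$ and $s\le r$. Summing over a partition of $[h_1,h_2]$ whose mesh tends to $0$, we obtain
\begin{equation}\label{eq:deriv}
U^{h_1}(0,x)-U^{h_2}(0,x)=\int_{h_1}^{h_2}\rE_x\Big[\frac{\psi_h(\lambda)}{\lambda^2}\,S^{h,\lambda}_h\,\Psi^\lambda_h\Big]dh,
\end{equation}
where
\begin{align*}
\Psi_h^\lambda&=\exp\Big(-\int_0^h\big[\psi_s'\big(\theta^\lambda_s+n^\lambda(s,Y_s)\big)-\psi_s'(\theta^\lambda_s)\big]ds\Big)\in(0,1],\\
n^\lambda(s,y)&=U^h(s,y)-u^\lambda_{h-s}(y)=\N_y\big[(1-\e^{-F_s})\,\e^{-\lambda X_{h-s}(1)}\big].
\end{align*}

\emph{Step 2: almost every height is regular.} Take $F=0$ and $\lambda\ge2K^2$. Then $\Psi^\lambda_h=1$ and $\psi_h(\lambda)/\lambda^2\ge1/(2K)$, so \eqref{eq:deriv} gives $\int_{h_1}^{h_2}G^\lambda_h(x)\,dh\le2Kv_{h_1}(x)$. By Proposition \ref{prop:conv}(i) and monotone convergence,
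\begin{equation}\label{eq:Gint}
\int_{h_1}^{h_2}G_h(x)\,dh\le2Kv_{h_1}(x)<\infty .
\end{equation}

\emph{Step 3: the limit $\lambda\to\infty$.} The left side of \eqref{eq:deriv} tends to $\N_x[\e^{-F};\,h_1<H\le h_2]$. The function $n^\lambda$ is bounded by $\sup_{s,y}\N_y[F_s]<\infty$ and decreases to $n(s,y)=\N_y[1-\e^{-F_s};\,H\le h-s]$. As $\psi''$ is bounded on $[c,\infty)$, the variable $\Psi^\lambda_h$ converges to $\Psi_h$, defined by the same formula with $\theta^\infty$ and $n$. Also $\psi_h(\lambda)/\lambda^2\to\alpha(Y_h)$ boundedly.

By Proposition \ref{prop:conv}, the integrand in \eqref{eq:deriv} is at most $CG_h(x)$, and it converges to $\rE_x[D_h\Psi_h]$ at every regular $h$. Thanks to \eqref{eq:Gint}, dominated convergence gives
\begin{equation}\label{eq:Laplace}
\N_x[\e^{-F};\,h_1<H\le h_2]=\int_{h_1}^{h_2}\rE_x[D_h\Psi_h]\,dh .
\end{equation}
The case $F=0$ proves the last assertion of the theorem. So $H$ has no finite atom under $\N_y$ or $\bP_{z\delta_y}$, and \eqref{eq:Laplace} extends to all intervals.

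\emph{Step 4: the immigration.} With $v=v_{h-s}(y)$ and $n=n(s,y)$, we have
\begin{align*}
\psi'(y,v+n)-\psi'(y,v)&=2\alpha(y)\,n+\int z\big(\e^{-zv}-\e^{-z(v+n)}\big)\Pi(y,dz)\\
&=\nu_y\big[1-\e^{-F_s};\,H<h-s\big].
\end{align*}
By the exponential formula for Poisson point measures, $\Psi_h$ is the conditional mean of $\e^{-F(X^{(h)})}$ given $Y$. So $\rE_x[D_h\Psi_h]=g_h(x)\,\N_x^{(h)}[\e^{-F}]$, and a monotone class argument concludes.
\end{proof}

Step 4 also shows that the immigrants born in a short time interval carry a mass which is small in probability. Only finitely many immigrants live longer than a given $\eta>0$. Hence $X^{(h)}$ is right continuous in probability, and the theorem also applies to the variables $X_{H+s}$.

\begin{rem}
The spine is indeed the lineage of the last individual. Apply the theorem to the path-valued motion $(t,Y_{\cdot\wedge t})$, whose superprocess is the historical process \cite{DP}. This changes neither $v$ nor $D_h$. For $t<h$, only finitely many immigrants born before $t$ are alive at time $(t+h)/2$, and they all die before $h$. So, at times close to $h$, the whole population is carried by paths which coincide with the spine on $[0,t]$.
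\end{rem}

\subsection{H\"older continuity}

\begin{theo}\label{th:Holder}
There is $\delta>0$, depending only on $K$ and on the bound for the heights, such that
\begin{equation}\label{eq:Holder}
v_h(x)-v_{h+\eps}(x)\le C\,\eps^\delta\,h^{-1-\delta}\qquad(0<\eps\le h).
\end{equation}
If $\Pi=0$ and $0<\alpha_0\le\alpha\le\alpha_1$, one may take $\delta=2\sqrt{\alpha_0\alpha_1}/(\alpha_0+\alpha_1)$, with $C$ depending also on $\alpha_0$ and $\alpha_1$.
\end{theo}

\begin{proof}
We first show that
\begin{equation}\label{eq:Ldecay}
\rE_x[L_t^h]\le C\,\big((h-t)/h\big)^{1+\delta}\qquad(0\le t<h).
\end{equation}
Write $\tau=h-t$, $\theta=v_\tau(Y_t)$ and $k=\tau\theta$, so that $k\asymp1$. For $\kappa>0$ consider
\begin{equation}\label{eq:M}
M_t=L^h_t\,\tau^{-\delta}\,(\theta-\kappa/\tau)=L_t^h\,\tau^{-1-\delta}(k-\kappa).
\end{equation}
Its drift is $L^h_t\,\tau^{-2-\delta}\,Q$, where
\[
Q=\tau^2\big(\psi_t(\theta)-\theta\psi_t'(\theta)\big)+\delta k+\kappa\tau\psi_t'(\theta)-\kappa(1+\delta).
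\]

In the general case take $\delta=\kappa$. Lemma \ref{lem:psi} gives $Q\le-k^2/K+C\kappa k-\kappa$. For small $\kappa$ this is non-positive, and $k-\kappa\asymp1$. Then $M$ is a supermartingale, and \eqref{eq:Ldecay} follows.

If $\Pi=0$, take $\kappa=1/(\alpha_0+\alpha_1)$ and $\delta$ as in the statement. With $\alpha=\alpha(Y_t)$,
\begin{equation}\label{eq:Q}
Q=-\alpha k^2+(\delta+2\kappa\alpha)k-\kappa(1+\delta)+\kappa\tau\beta(Y_t).
\end{equation}
The first three terms form a polynomial in $k$ with discriminant
\[
\delta^2-4\kappa\alpha+4\kappa^2\alpha^2=4\kappa^2(\alpha-\alpha_0)(\alpha-\alpha_1)\le0 .
\]
Thus $Q\le\kappa K\tau$. Since $\kappa<1/\alpha_1$, \eqref{eq:bounds2} provides $\tau_0>0$ such that $k-\kappa\asymp1$ for $\tau\le\tau_0$. On that time interval $\e^{-Ct}M_t$ is a supermartingale. The earlier times contribute a bounded factor, since $\psi'\ge-K$. This gives \eqref{eq:Ldecay} again.

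Now apply \eqref{eq:FK} to $(v_{h-s}-v_{h+\eps-s})(Y_s)$ up to time $t=h-\eps$. The divided difference is at least $\psi_s'(v_{h+\eps-s}(Y_s))$. So $v_h(x)-v_{h+\eps}(x)\le\|v_\eps\|_\infty\,\rE_x[L^{h+\eps}_{h-\eps}]$, and \eqref{eq:Ldecay} gives \eqref{eq:Holder}.
\end{proof}

\subsection{Positivity and integrability of the density}

\begin{theo}\label{th:RH}
We have $D_h>0$, $dh\otimes\rP_x$-a.e. For each $T>0$ there are $p>1$ and $C$, depending only on $K$ and $T$, such that $\int_T^{2T}\rE_x[D_h^p]\,dh\le C$.
\end{theo}

\begin{proof}
We work under the probability $\mathbf P=T^{-1}dh\otimes\rP_x$, with $h\in(T,2T]$, and set $z=(S^h)^{1/2}$. Cut $(T,2T]$ into intervals $I=(l,l+\eps]$ of length $\eps=2^{-n}T$, and put $t_I=l-\eps$. Let $\A_n$ be generated by the sets $I\times B$ with $B\in\F_{t_I}$. This is a filtration, $\A_0$ is trivial, and $z$ is $\A_\infty$-measurable up to null sets. Set $z_n=\mathbf E[z|\A_n]$ and $\sigma_I=S^{l+\eps}_{t_I}$.

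\emph{Step 1: a reverse H\"older inequality.} Let $h\in I$. By \eqref{eq:Holder} and the bound on $\psi''$,
\[
\big|\log L^h_{t_I}-\log L^{l+\eps}_{t_I}\big|\le C\int_\eps^\infty\eps^\delta r^{-1-\delta}\,dr\le C .
\]
With \eqref{eq:bounds}, this gives $S^h_{t_I}\asymp\sigma_I\asymp\eps^{-2}L^h_{t_I}$. If $I'$ is one of the two halves of $I$, then $|\psi_s'(v_{h-s}(Y_s))|\le C/\eps$ on $[t_I,t_{I'}]$, so $\sigma_{I'}\asymp\sigma_I$.

On $\{h\in I\}$, \eqref{eq:Markov} and Theorem \ref{th:W} give
\[
\mathbf E[z^2|\A_n]\le\frac K\eps\int_IL^h_{t_I}\,g_{h-t_I}(Y_{t_I})\,dh\le C\eps\,\sigma_I\,v_\eps(Y_{t_I})\le C\sigma_I .
\]
On the other hand, Lemma \ref{lem:sub} and Proposition \ref{prop:conv} give $\rE_x[(S^h)^{1/2}|\F_{t_I}]\ge c\,(S^h_{t_I})^{1/2}$ for regular $h$. So $z_n\ge c\,\sigma_I^{1/2}$. Altogether $z_n\asymp\sigma_I^{1/2}>0$, $z_0\le C$, and there is $A\ge1$, depending only on $K$ and $T$, such that
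\[
z_{n+1}\le Az_n,\qquad\mathbf E[z^2|\A_n]\le Az_n^2 .
\]

\emph{Step 2: self-improvement.} The Paley--Zygmund inequality gives
\[
\mathbf P(z>z_n/2\,|\,\A_n)\ge1/(4A).
\]
By L\'evy's zero-one law, $z>0$ a.s.

Let $z^*=\sup_nz_n$ and $q(\ell)=\mathbf E[z^2;\,z^*>\ell]$. For $\ell\ge z_0$, let $\tau$ be the first $n$ with $z_n>\ell$. On $\{\tau<\infty\}$ we have $\ell<z_\tau\le A\ell$, so $q(\ell)\le A^3\ell^2\,\mathbf P(z^*>\ell)$. On the same event, the maximal inequality gives $\mathbf P(z^*>8A^2\ell\,|\,\A_\tau)\le1/(8A)$. Therefore $\mathbf P(z>\ell/2,\ z^*\le8A^2\ell\,|\,\A_\tau)\ge1/(8A)$, and
\[
q(\ell)-q(8A^2\ell)\ge\frac{\ell^2}{32A}\,\mathbf P(z^*>\ell)\ge\frac{q(\ell)}{32A^4}\cdot
\]
Iterating, we get $q(\ell)\le C\ell^{-\eta}$ for some $\eta>0$ depending only on $A$. Since $z\le z^*$, this gives $\mathbf E[z^{2+\eta/2}]\le C$. Take $p=1+\eta/4$.
\end{proof}

\section{The exceptional heights}\label{sec:exc}

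\subsection{The H\"older exponent is optimal}

\begin{prop}\label{prop:sharp}
Let $0<\alpha_0<\alpha_1$ and $\delta=2\sqrt{\alpha_0\alpha_1}/(\alpha_0+\alpha_1)$. There are a motion, a point $x$ and a mechanism $\alpha(\cdot)\lambda^2$, with $\alpha$ taking values in $\{\alpha_0,\alpha_1\}$, such that $v_1(x)-v_{1+\eps}(x)\ge c\,\eps^\delta$ for $0<\eps\le1$. In particular, the height $1$ is not regular.
\end{prop}

\begin{proof}
Let $\kappa=1/(\alpha_0+\alpha_1)$ and $k_i=\kappa+\delta/(2\alpha_i)$ for $i=0,1$. Then $k_1<k_0$ and $\alpha_0k_0<1<\alpha_1k_1$. Hence the numbers $q_i$ defined by
\[
q_i\,(k_{1-i}-k_i)=\alpha_ik_i^2-k_i
\]
are positive. Let $(I_t,\,t<1)$ be the chain on $\{0,1\}$ which leaves $i$ at rate $q_i/(1-t)$. Set $Y_t=(t,(1-t)I_t)$ for $t<1$ and $Y_t=(t,0)$ for $t\ge1$. This is a c\`adl\`ag motion on a closed subset of $\R^2$. Define $\alpha$ by $\alpha(Y_t)=\alpha_{I_t}$ for $t<1$ and $\alpha(Y_t)=\alpha_0$ afterwards, and take $x=(0,0)$.

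By the choice of the $q_i$, the process $\xi_t=k_{I_t}/(1-t)$ has drift $\alpha(Y_t)\xi_t^2$. We have $v_{1+\eps-t}(Y_t)\le\xi_t$ for $t$ near $1$, and $\xi_t\le v_{1-\eps-t}(Y_t)$ for $t$ near $1-\eps$. By comparison, both inequalities hold at all earlier times. Since $v$ is continuous in time, $\xi_t=v_{1-t}(Y_t)$.

When $\alpha=\alpha_i$ and $\beta=0$, the polynomial \eqref{eq:Q} has the double root $k_i$. So the process \eqref{eq:M} with $h=1$ is a martingale. As $k_i>\kappa$, we get $\rE_x[L^1_t]\ge c\,(1-t)^{1+\delta}$. Now \eqref{eq:FK} gives
\[
v_1(x)-v_{1+\eps}(x)\ge\rE_x\big[L^1_t\,(v_{1-t}-v_{1+\eps-t})(Y_t)\big].
\]
Choose $1-t=\alpha_0\eps/(2\alpha_1)$. By \eqref{eq:bounds2}, $v_{1-t}-v_{1+\eps-t}\ge1/(\alpha_0\eps)$, and the result follows.
\end{proof}

\subsection{A square Dini condition}

\begin{theo}\label{th:Dini}
Assume $\Pi=0$. For a non-decreasing function $\omega$ on $(0,1]$, consider the condition
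\begin{equation}\label{eq:mod}
\rE_y\big[(\alpha(Y_s)-\alpha(y))^2\big]\le\omega(s)^2\qquad\text{for all }y\in E,\ 0<s\le1 .
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{eq:mod} holds and $\int_0^1\omega(s)^2ds/s<\infty$, then $G_h(x)$ is bounded in $x$, locally uniformly in $h>0$, and $h\mapsto D_h$ is continuous in $L^1(\rP_x)$. In particular, $v$ is of class $C^1$ in time, and $\partial_hv_h=-g_h$ everywhere.
\item[(ii)] If $\omega$ is concave, $\omega(0+)=0$ and $\int_0^1\omega(s)^2ds/s=\infty$, there are a motion and a continuous $\alpha$ satisfying $(A1)$ and \eqref{eq:mod}, with $\beta=0$, for which some height is not regular.
\end{itemize}
\end{theo}

\begin{proof}
(i) We may assume $\omega\le K$. Let $h\le1$, $\rho(h)=\omega(h)+h$ and $\theta_s=v_{h-s}(Y_s)$. We begin with two bounds of the type used in \cite{AJK}. By convexity, $1/\theta_s$ has drift at least $-\alpha(Y_s)-Ch$. The process $(h-s)^2\theta_s$ has drift
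\[
-2(h-s)\theta_s+(h-s)^2\big(\alpha(Y_s)\theta_s^2+\beta(Y_s)\theta_s\big)\ge-1/\alpha(Y_s)-Ch .
\]
Both processes tend to $0$ uniformly as $s\uparrow h$. Therefore
\[
\frac1{v_h(y)}\le\rE_y\int_0^h\alpha(Y_s)\,ds+Ch^2,\qquad h^2v_h(y)\le\rE_y\int_0^h\frac{ds}{\alpha(Y_s)}+Ch^2 .
\]
With \eqref{eq:mod}, this gives
\begin{equation}\label{eq:vasym}
|h\,\alpha(y)\,v_h(y)-1|\le C\rho(h).
\end{equation}

Here $S^h_t=Z_t^2\exp(\int_0^t\beta(Y_s)ds)$, where $Z_t=\theta_t\exp(-\int_0^t(\beta(Y_s)+\alpha(Y_s)\theta_s)ds)$ is a martingale with mean $v_h(y)$. Applying \eqref{eq:vasym} along the path, we get $hZ_{h/2}=(1+O(\rho(h)))/\alpha(Y_{h/2})$. By \eqref{eq:mod}, the variance of $hZ_{h/2}$ is at most $C\rho(h)^2$. Hence
\[
\rE_y[S^h_{h/2}]\le v_h(y)^2\,(1+C\rho(h)^2)\,\e^{Kh/2}.
\]
We iterate with the Markov property at the times $h(1-2^{-j})$, and obtain
\[
G_h(y)\le v_h(y)^2\,\e^{Kh}\prod_{j\ge0}\big(1+C\rho(2^{-j}h)^2\big).
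\]
The product is finite and tends to $1$ as $h\to0$. With \eqref{eq:Markov}, this proves the bound on $G$ at all heights.

It also shows that the variance of $hZ_{h-}$ tends to $0$ as $h\to0$, uniformly in $y$. Together with \eqref{eq:mod} and \eqref{eq:vasym}, this yields $\sup_y\rE_y|\eps^2\alpha(y)D_\eps-1|\to0$ as $\eps\to0$. By \eqref{eq:Markov}, locally uniformly in $h>0$,
\[
\rE_x\Big|D_h-\frac{L^h_{h-\eps}}{\eps^2\alpha(Y_{h-\eps})}\Big|\le o(1)\,\rE_x[S^h_{h-\eps}]\le o(1)\,G_h(x).
\]
For fixed $\eps$ the approximating variable is continuous in $h$ in $L^1$, by \eqref{eq:mod} and the continuity of $v$. So $h\mapsto D_h$ is continuous.

(ii) We may assume $\omega\le1$. Let $t_n=1-2^{-n}$, $\ell_n=t_{n+1}-t_n$, and let $(\epsilon_n)$ be independent fair signs. On $E=\R_+\times\R$, let the first coordinate of $Y$ move at unit speed. The second coordinate is reset to $\epsilon_n\ell_n$ when the first reaches $t_n$, $n\ge1$. It is set to $0$ when the first reaches $1$, and it is otherwise constant. Let $\alpha(t,y)=1$ for $t\ge1$, and for $t\in[t_n,t_{n+1}]$ let
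\[
\alpha(t,y)=1+\frac{\omega(\ell_n)}{2\ell_n}\ \mathrm{dist}(t,\{t_n,t_{n+1}\})\ \big((-1)\vee(y/\ell_n)\wedge1\big).
\]
This function is continuous. Since $\omega$ is concave, $|\alpha(Y_s)-\alpha(Y_0)|\le\omega(s)$ along every path.

Take $x=(0,0)$ and $h=1$. The motion is deterministic on each $[t_n,t_{n+1})$. There, $1/\theta$ has derivative $-\alpha(Y_t)$ and $Z$ is constant. The signs are independent, so the left limit $\theta_{t_n-}=\rE_x[\theta_{t_n}]$ is deterministic. For $n\ge1$ we thus have $1/\theta_{t_n}=A_n+\epsilon_nB_n$, where
\[
A_n=\ell_n+1/\theta_{t_{n+1}-}\asymp\ell_n,\qquad B_n=\ell_n\,\omega(\ell_n)/8 .
\]
At time $t_n$, the martingale $Z$ is multiplied by $\theta_{t_n}/\rE_x[\theta_{t_n}]=1-\epsilon_nB_n/A_n$. Hence $G_1(x)=v_1(x)^2\prod_{n\ge1}(1+B_n^2/A_n^2)$. This is infinite because $\sum_n\omega(\ell_n)^2=\infty$.
\end{proof}

\begin{rem}\label{rem:atom}
If $\alpha$ is positive but not bounded below, $H$ can have an atom. Let $Y$ be the uniform motion on $\R_+$ and $\beta=0$. For $t<1$, let $\alpha(t)=(1-t)^2$ and $\Pi(t,\cdot)=2(1-t)^{-2}\delta_{1-t}$. For $t\ge1$, let $\psi(t,\lambda)=\lambda^2$. Under $\bP_{\delta_0}$, until the first jump, $V_t=X_t(1)/(1-t)^2$ solves $dV=\sqrt{2V}\,dB$, and jumps occur at rate $2V_t$. With positive probability there is no jump before time $1$ and $V$ stays positive on $[0,1]$. On this event $H=1$.
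\end{rem}

\section{Some applications}\label{sec:app}

We now let the extinction time go to infinity. Constants in this section do not depend on the height.

\medskip\noindent
$(A2)$ \textbf{$\Pi=0$, and there are $\lambda_0\ge0$ and a Borel function $\phi_0$, bounded above and below by positive constants, such that $\phi_0(Y_t)\,\e^{-\int_0^t(\beta(Y_s)-\lambda_0)ds}$ is a martingale under every $\rP_x$.}
\medskip

This martingale defines a Borel right process $\rP^{\phi_0}$ \cite[\S62]{Sh}, with kernel $P_t^{\phi_0}$.

\medskip\noindent
$(A3)$ \textbf{$\rP^{\phi_0}$ has an invariant probability $\pi$, and $P^{\phi_0}_t(y,\cdot)\to\pi$ in total variation for every $y\in E$.}
\medskip

We use the transform of Engl\"ander and Pinsky \cite{EP}, see also \cite[Section 3.1]{DH}. Integration by parts in \eqref{eq:LL} shows that $\phi_0X$ is the superprocess with motion $\rP^{\phi_0}$ and mechanism $\lambda_0\lambda+\alpha\phi_0\lambda^2$. Its canonical measures are the images of $\N_x/\phi_0(x)$. So its function $v$ is $v/\phi_0$, and its immigration intensities are the images of those of $X$.

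By the definition of $G_h$, the two processes have the same regular heights. By the definition of $D_h$, they have the same spine law, and their functions $g_h(x)$ differ by the factor $\phi_0(x)$, whenever $\phi_0(Y)$ is a.s.\ continuous at time $h$. This excludes at most countably many $h$. It excludes no $h>r$ if $P^{\phi_0}_r(x,\cdot)\ll\pi$, since a stationary process has no fixed discontinuity.

\emph{In the two lemmas and in all proofs of this section, we therefore assume that $\phi_0=1$ and $\beta=\lambda_0$.}

\subsection{Estimates at large heights}

If $\lambda_0=0$, set $\gamma_h=h^{-2}$ and $J_T=(T,2T]$. If $\lambda_0>0$, set $\gamma_h=\e^{-\lambda_0h}$ and $J_T=(T,T+1]$. We say that a function $e(h)\ge0$ \emph{vanishes on average} if $|J_T|^{-1}\int_{J_T}e(h)\,dh\to0$ as $T\to\infty$.

\begin{lem}\label{lem:large}
Assume $(A2)$.
\begin{itemize}
\item[(i)] There are $p>1$ and $C$ such that $\int_{J_T}\rE_x[(D_h/\gamma_h)^p]\,dh\le C|J_T|$ for all $x$ and $T\ge2$.
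\item[(ii)] For each $t>0$, $\zeta(R)=\int_R^\infty\|v_{s-t}-v_s\|_\infty\,ds$ tends to $0$ as $R\to\infty$.
\item[(iii)] If $e$ vanishes on average, then $\int_T^\infty e(h)\gamma_h\,dh=o(v_T(x))$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\lambda_0=0$. Replacing $Y_t$ by $Y_{Tt}$, with the same $\alpha$, replaces $v_h$ by $Tv_{Th}$ and $D_h$ by $T^2D_{Th}$. The constants in Theorems \ref{th:Holder} and \ref{th:RH} do not depend on the motion. This gives (i). It also shows that \eqref{eq:Holder} holds with one constant at all heights, which gives (ii).

Let $\lambda_0>0$. By \eqref{eq:Markov}, $D_h\le\e^{-\lambda_0(T-1)}D_{h-T+1}\circ\vartheta_{T-1}$. So (i) follows from Theorem \ref{th:RH} on $(1,2]$, and (ii) follows from \eqref{eq:bounds2}.

In both cases, \eqref{eq:bounds2} gives $v_T(x)\asymp\int_T^\infty\gamma_h\,dh$ for $T\ge1$. The half-line $(T,\infty)$ is a disjoint union of intervals $J_{T'}$ with $T'\ge T$, and $\gamma$ varies by a bounded factor on each of them. This gives (iii).
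\end{proof}

Under $(A3)$, let $\rP_\pi$ be the law of the stationary motion indexed by $\R$, which is ergodic. Let $\F_t=\sigma(Y_s,\,s\le t)$, and let $D^{(h)}$ be the functional $D_h$ evaluated on the path $(Y_{s-h},\,s\ge0)$.

\begin{lem}\label{lem:stat}
Assume $(A2)$ and $(A3)$. Then $\pi(G_h)<\infty$ for all $h>0$, and the family $(D^{(h)}/\gamma_h,\,h\ge4)$ is bounded in $L^p(\rP_\pi)$. It converges a.s.\ and in $L^1(\rP_\pi)$ to a variable $\Delta>0$. If $\lambda_0=0$, then $\rE_\pi[\Delta]=1/\pi(\alpha)$.
\end{lem}

\begin{proof}
For $t>0$ write $\theta_t=v_t(Y_{-t})$, $a_t=\alpha(Y_{-t})$ and $\Gamma_t=\exp(\int_1^ta_s\theta_s\,ds)$. Then
\[
\pi(G_h)=\lim_{t\downarrow0}\rE_\pi\big[\theta_t^2\,\e^{-\lambda_0(h-t)}\,\Gamma_t^2/\Gamma_h^2\big],\qquad D^{(h)}=\e^{-\lambda_0(h-1)}\,D^{(1)}/\Gamma_h^2 .
\]
For fixed $h$, $\Gamma_h$ is bounded above and below. By \eqref{eq:Gint}, $\pi(G_h)$ is finite for a.e.\ $h$, hence for all $h$. In the same way, Theorem \ref{th:RH} gives $D^{(1)}>0$ a.s. Since $D^{(h)}$ decreases with $h$, the $L^p$ bound follows from Lemma \ref{lem:large}(i), integrated against $\pi$ on an interval $J_T$ ending at $h$.

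It remains to prove a.s.\ convergence to a positive limit, and to compute its mean. If $\lambda_0>0$, then $\Gamma_\infty$ is bounded by \eqref{eq:bounds2}, and we are done. Let $\lambda_0=0$. We must show that $\Gamma_t/t$ has a finite positive limit.

Let $Z^{(h)}=(D^{(h)}/\alpha(Y_0))^{1/2}$. It is the $L^2$ limit of the martingale $Z$ of Lemma \ref{lem:sub}, shifted by $h$. So
\begin{equation}\label{eq:Zcond}
\rE_\pi[Z^{(h)}|\F_{-t}]=\theta_t\,\Gamma_t/\Gamma_h\qquad(0<t\le h).
\end{equation}
The family $hZ^{(h)}$ is bounded in $L^2$. Let $\Lambda$ be a weak limit along a sequence $h\to\infty$, and set $\Lambda_t=\rE_\pi[\Lambda|\F_{-t}]$. By \eqref{eq:Zcond}, the variable $\rE_\pi[hZ^{(h)}|\F_{-t}]/(\theta_t\Gamma_t)$ does not depend on $t\le h$. Conditional expectations and multiplications by bounded variables are weakly continuous. Hence there is a random variable $W\ge0$ such that $\Lambda_t=W\theta_t\Gamma_t$ a.s.\ for each $t>0$. Since $\Gamma_t'=a_t\theta_t\Gamma_t$, we get
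\[
W\,\Gamma_t=W+\int_1^ta_s\Lambda_s\,ds .
\]

The reverse martingale $\Lambda_t$ converges a.s.\ to $\Lambda_\infty=\rE_\pi[\Lambda|\F_{-\infty}]$. Taking $t=h$ in \eqref{eq:Zcond} and using \eqref{eq:bounds2}, we have $\rE_\pi[hZ^{(h)}|\F_{-h}]=h\theta_h\ge1/\|\alpha\|_\infty$. So $\Lambda_\infty\ge1/\|\alpha\|_\infty$. By Birkhoff's theorem,
\[
W\,\Gamma_t/t\longrightarrow\pi(\alpha)\,\Lambda_\infty\in(0,\infty)\quad\text{a.s.}
\]
Therefore $W>0$, and $\Gamma_t/t$ has a finite positive limit, as required.

Moreover, $t\theta_t=t\Lambda_t/(W\Gamma_t)\to1/\pi(\alpha)$ in probability and boundedly. So $t\,\pi(v_t)\to1/\pi(\alpha)$. On the other hand, $t\,\pi(v_t)=t\int_t^\infty\rE_\pi[D^{(h)}]\,dh\to\rE_\pi[\Delta]$.
\end{proof}

\subsection{The root and the top}

The two limit processes are built as in \cite{DH}. The Q-process $X^{(\infty)}$ is the sum of the immigrants born along a spine of law $\rP_x^{\phi_0}$, with intensity $2\alpha(Y_s)\,ds\,\N_{Y_s}$ on $\R_+$.

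For the top, let $\rP^{(-\infty)}$ be the law on paths indexed by $(-\infty,0]$ with density $\Delta/\rE_\pi[\Delta]$ with respect to the stationary version of $\rP^{\phi_0}$. Along such a path, let immigrants be born with intensity $2\alpha(Y_s)\,ds\,\ind_{\{H<-s\}}\N_{Y_s}$ on $(-\infty,0)$, and set $X^{(-\infty)}_s=\sum_{s_j<s}X^j_{s-s_j}$. By Lemma \ref{lem:large}(ii), only finitely many immigrants from the remote past contribute to this sum. For $t>0$ we have $X_{-t}^{(-\infty)}\neq0$ a.s., because $\int_0^1(v_s-v_{s+t})(Y_{-t-s})\,ds=\infty$.

\begin{theo}\label{th:ends}
Assume $(A2)$ and $(A3)$. Fix $x\in E$ and $t>0$, and take $X^{(\infty)}$ and $X^{(-\infty)}$ independent.
\begin{itemize}
\item[(i)] Under $\N_x[\,\cdot\,|H>h]$, the pair $\big((X_s)_{0<s\le t},(X_{H+s})_{-t\le s\le0}\big)$ converges in total variation, as $h\to\infty$, to $\big((X^{(\infty)}_s)_{0<s\le t},(X^{(-\infty)}_s)_{-t\le s\le0}\big)$.
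\item[(ii)] If $P^{\phi_0}_r(x,\cdot)\le C\pi$ for some $r$ and $C$, then every $h>r$ is regular for $x$, and the same convergence holds under $\N_x^{(h)}$. Moreover, $g_h(x)/\gamma_h\to\phi_0(x)\,\rE_\pi[\Delta]$. If $\lambda_0=0$, this limit is $\phi_0(x)/\pi(\alpha\phi_0)$.
\end{itemize}
\end{theo}

\begin{proof}
\emph{Step 1: the spine.} Fix $R>t$. Let $e(h)$ be the total variation distance between two measures: the law of $\big(Y_{[0,t]},(Y_{h+s})_{-R\le s\le0}\big)$ under $(D_h/\gamma_h)\,\rP_x$, and the corresponding marginal of $\rP_x\otimes(\Delta\,\rP_\pi)$. We claim that, for each $\eps\in(0,1)$ and all large $h$,
\begin{equation}\label{eq:e}
e(h)\le C\eps^{1-1/p}\big(1+\|D_h/\gamma_h\|_{L^p(\rP_x)}\big).
\end{equation}

Choose $R'\ge R$ and a bounded function $\Delta'\ge0$ of $Y_{[-R',0]}$ such that $\rE_\pi|\Delta-\Delta'|\le\eps^2$ and $\|\Delta'\|_p\le\|\Delta\|_p$. A conditional expectation of a truncation of $\Delta$ will do. Let $\Delta_h'$ be its value on the path $Y_{h+\cdot}$. Choose $s$ such that $P_s(x,\cdot)$ is within $\eps$ of $\pi$ in total variation. Since $v_h\to0$ uniformly, \eqref{eq:Markov} gives
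\[
D_h/\gamma_h=(1+o(1))\,(D_{h-s}\circ\vartheta_s)/\gamma_{h-s},
\]
with an error uniform over paths. By Lemma \ref{lem:stat}, for large $h$,
\[
\rP_x\big(|D_h/\gamma_h-\Delta'_h|>2\eps\big)\le3\eps .
\]
By $(A3)$ and the Markov property, the law of $\big(Y_{[0,t]},(Y_{h+s})_{-R'\le s\le0}\big)$ under $\rP_x$ converges in total variation to the marginal of $\rP_x\otimes\rP_\pi$. In particular, $\|\Delta'_h\|_{L^p(\rP_x)}\le1+\|\Delta\|_p$ for large $h$. By H\"older's inequality, $\rE_x|D_h/\gamma_h-\Delta_h'|$ is then bounded by the right side of \eqref{eq:e}. As $\Delta'$ is bounded, \eqref{eq:e} follows.

By \eqref{eq:e} and Lemma \ref{lem:large}(i), $e$ vanishes on average. Under the assumption of (ii), \eqref{eq:Markov} gives $G_h(x)\le C\pi(G_{h-r})<\infty$ and $\rE_x[D_h^p]\le C\rE_\pi[(D^{(h-r)})^p]$. Then Lemma \ref{lem:stat} and \eqref{eq:e} give $e(h)\to0$. Comparing total masses, we get $g_h(x)/\gamma_h\to\rE_\pi[\Delta]$.

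Let $d(h)$ be the distance between the two measures after normalisation. In all cases
\[
d(h)\le2e(h)\big/\max\big(g_h(x)/\gamma_h,\ \rE_\pi[\Delta]\big).
\]

\emph{Step 2: the immigration.} Let $h>t+R$. Given the spine, the immigrants born in $[0,t]$ and those born in $[h-R,h)$ are independent.

The intensity of the first family differs from that of the Q-process by a measure of mass at most $Ct\|v_{h-t}\|_\infty$. The second family, shifted by $h$, has the same conditional law as in the definition of $X^{(-\infty)}$. As in \cite{DH}, we discard the older immigrants. The probability that one born before $h-R$ is alive at time $h-t$ is at most $C\zeta(R)$, and the same bound holds for $X^{(-\infty)}$.

So the distance between the law of the pair under $\N_x^{(h)}$ and the announced limit is at most
\[
d(h)+Ct\|v_{h-t}\|_\infty+C\zeta(R).
\]
Letting $h\to\infty$ and then $R\to\infty$ proves (ii). For (i), integrate this bound against $g_h(x)\,dh/v_T(x)$ on $(T,\infty)$. By Theorem \ref{th:W} this mixture is $\N_x[\,\cdot\,|H>T]$. Since $g_h(x)d(h)\le2\gamma_he(h)$, Lemma \ref{lem:large}(iii) concludes.
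\end{proof}

Without positive recurrence, the top escapes.

\begin{prop}\label{prop:escape}
Assume $(A2)$, and let $B$ be a Borel set with $P_s^{\phi_0}(x,B)\to0$ as $s\to\infty$. Then for each $t>0$, $X_{H-t}(B)\to0$ in probability under $\N_x[\,\cdot\,|H>T]$ as $T\to\infty$.
\end{prop}

\begin{proof}
Let $t<R<h$. Under $\N_x^{(h)}$, outside an event of probability at most $C\zeta(R)$, only immigrants born after $h-R$ contribute to $X_{h-t}(B)$. Given the spine, their mean contribution is at most
\[
A_h=2\|\alpha\|_\infty\int_{h-R}^{h-t}P_{h-t-s}(Y_s,B)\,ds\le CR .
\]
We have $\rE_x[A_h]\le CR\,P_{h-t}(x,B)\to0$. By H\"older's inequality and Lemma \ref{lem:large}(i), $\rE_x[A_hD_h]/\gamma_h$ vanishes on average. By Lemma \ref{lem:large}(iii), the mean of $A_H$ given $H>T$ tends to $0$. It remains to let $R\to\infty$.
\end{proof}

\section{Two examples}\label{sec:ex}

In both examples we assume $(A1)$ and $(A2)$, and $\alpha$ is only measurable.

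\subsection{Countably many types}

Let $Y$ be an irreducible non-explosive Markov chain on a countable set. Then so is $\rP^{\phi_0}$. If it is positive recurrent, $(A3)$ holds and $P_r^{\phi_0}(x,\cdot)\le\pi/\pi(\{x\})$ for all $r$. Otherwise $P^{\phi_0}_s(x,B)\to0$ for every finite set $B$.

\subsection{The superdiffusion}

Let $Y$ be a conservative diffusion on a domain of $\R^d$, with locally H\"older coefficients and a positive definite diffusion matrix. Let $\beta$ be locally H\"older. Then $\rP^{\phi_0}$ is a diffusion of the same kind. It is positive recurrent exactly in the product-critical case considered in \cite{DH}.

By Pinchover \cite{Pi}, its transition density $p_s(x,y)$ converges as $s\to\infty$. The limit is the density of $\pi$ in the positive recurrent case, and $0$ otherwise. Moreover, the parabolic Harnack inequality gives $p_s(x,y)\le C(x)\varphi^*(y)$ for $s>1$, where $\varphi^*$ is a positive solution of the adjoint equation \cite{Pi}. In the positive recurrent case, $\varphi^*$ is the density of $\pi$.

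So in that case $(A3)$ holds by Scheff\'e's lemma, and $P_2^{\phi_0}(x,\cdot)\le C(x)\pi$. In the other case, $P_s^{\phi_0}(x,B)\to0$ for every relatively compact $B$, by dominated convergence.

\begin{cor}\label{cor:iff}
In both examples, for any $\lambda_0\ge0$, $x\in E$ and $t>0$, the following are equivalent.
\begin{itemize}
\item[(a)] $\rP^{\phi_0}$ is positive recurrent.
\item[(b)] As $h\to\infty$ along regular heights, $X_{h-t}$ under $\N_x^{(h)}$ converges in law to a random measure which is not a.s.\ zero.
\end{itemize}
In that case, all the conclusions of Theorem \ref{th:ends} hold.
\end{cor}

\begin{proof}
If (a) holds, we have just checked the assumptions of Theorem \ref{th:ends}(ii), and $X^{(-\infty)}_{-t}\ne0$ a.s.

Suppose that (a) fails and that $X_{h-t}$ converges in law under $\N_x^{(h)}$. By Theorem \ref{th:W}, $X_{H-t}$ has the same limit under $\N_x[\,\cdot\,|H>T]$. By Proposition \ref{prop:escape}, this limit gives no mass to relatively compact open sets. It is therefore zero.
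\end{proof}

\end{document}
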